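\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The three-way Karmarkar--Karp differencing method has imbalance $n^{-\Theta(\log n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

It is shown that when the largest differencing method of Karmarkar and Karp divides $n$ independent uniform random numbers into three parts, the largest and smallest sums differ by $\exp(-\Theta(\log^2 n))$ with probability tending to one. This order of magnitude was established for two parts by Yakir in 1996. The proof combines a reflection symmetry of Poisson spacings with estimates of how far the input can be perturbed without changing the decisions of the algorithm. The lower bound holds for any fixed number of parts.

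\section*{Key words}

largest differencing method, multiway number partitioning, Poisson spacings, probabilistic analysis of algorithms, multiprocessor scheduling

\section{Introduction}\label{sec:intro}

Fix $k\ge2$. A \emph{tuple} is a vector in $\R^k$, considered up to reordering its coordinates and adding a common constant to them. It records the $k$ sums in a partition of some set of numbers. The \emph{spread} $X(w)$ of a tuple $w$ is its largest coordinate minus its smallest. Two tuples are \emph{merged} by adding the increasing rearrangement of one to the decreasing rearrangement of the other. The spread of the result is at most the larger of the two spreads.

The \emph{largest differencing method} (\emph{LDM}) of Karmarkar and Karp \cite{KK} partitions positive numbers $U_1,\dots,U_n$ into $k$ parts as follows:
\begin{itemize}
\item start with a \emph{pool} consisting of the $n$ \emph{singletons} $(0,\dots,0,U_i)$;
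\item replace the two tuples of largest spread by their merger, and repeat until one tuple is left.
\end{itemize}
Ties are broken by any fixed rule. Let $D_{n,k}$ be the spread of the last tuple when the $U_i$ are independent and uniform on $[0,1]$. So $D_{n,k}$ is the difference between the largest and smallest sums in the partition found by LDM.

Karmarkar and Karp obtained an imbalance of at most $n^{-c\log n}$ for a more elaborate, randomized differencing algorithm, designed to make the analysis possible. The problem remained of showing that LDM itself does as well. For two parts their conjecture to this effect was proved by Yakir.

\begin{theorem}[Yakir \cite{Yakir}]\label{thm:yakir}
As $n\to\infty$, $\E D_{n,2}=n^{-\Theta(\log n)}$.
\end{theorem}

For $k\ge3$, LDM is a standard heuristic \cite{Korf,MKAL}, but we know of no earlier proof even that $D_{n,k}$ is typically smaller than every power of $1/n$. The following theorem determines the order of $\log D_{n,3}$.

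\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every $C>1/\log 2$,
\begin{equation}\label{eqn:main}
\lim_{n\to\infty}\P\left(e^{-C\log^2n}\le D_{n,3}\le e^{-c\log^2n}\right)=1 .
\end{equation}
The lower bound holds with $D_{n,k}$ in place of $D_{n,3}$ for every fixed $k\ge2$.
\end{theorem}

We do not prove the upper bound for $k\ge4$, nor a bound on $\E D_{n,3}$.

Theorem \ref{thm:yakir} rests on an exact property of the case $k=2$. If the input has exponential spacings, then given all comparisons made so far, the current list still has independent exponential spacings. That description is not available for $k=3$, and two things could go wrong:
\begin{itemize}
\item two tuples of nearly equal spread need not have a small merger, so the pool might be used up with little gain;
\item one tuple might be left far above the rest and absorb them all.
\end{itemize}
Both are excluded by showing that, after order $\log n$ rounds of differencing, the spreads of many tuples are still conditionally independent and uniform on short intervals.

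The article is organized as follows:
\begin{itemize}
\item Section \ref{sec:lower} proves the lower bound.
\item Section \ref{sec:triples} shows that there are two types of merge, and that the type is decided by a fair coin.
\item Section \ref{sec:perturb} bounds the room available for perturbing a tuple.
\item Section \ref{sec:pairing} uses that room to produce many merges of a prescribed kind.
\item Section \ref{sec:upper} proves the upper bound.
\item Section \ref{sec:history} discusses related work and the remaining cases.
\end{itemize}
Throughout, $n$ is large, $c$ and $C$ denote positive absolute constants which may change from line to line, and \emph{whp} means with probability tending to one.

\section{The lower bound}\label{sec:lower}

\begin{proposition}
For all $k\ge2$ and $\eta>0$,
\[
\P(D_{n,k}\le\eta)\le4\eta\, n\,(kn)^{\log_2n}.
\]
\end{proposition}

\begin{proof}
The merges form a binary tree with $n$ leaves, so some item takes part in at most $\log_2n$ merges. Fix $i$ and the values $U_j$, $j\ne i$. The final partition is determined by the steps at which the tuple containing item $i$ is merged, together with the rank, at each such step, of the coordinate containing item $i$. Indeed, the partner at such a step is the tuple of largest spread among the others, and every other step merges the top two among the others.

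So at most $(kn)^d$ partitions can arise with item $i$ in exactly $d$ merges. For each of them, an imbalance of at most $\eta$ confines $U_i$ to an interval of length $2\eta$. Now sum over $i$ and $d\le\log_2n$.
\end{proof}

This gives the lower bound in Theorem \ref{thm:main}. From now on $k=3$.

\section{Triples and Poisson spacings}\label{sec:triples}

\subsection{Two types of merge}

A tuple $w$ has two gaps, whose sum is $X(w)$. Let $p(w)$ be the smaller one. The pair $(X,p)$ determines $w$ up to the reflection $w\mapsto-w$, and the three distances between coordinates of $w$ are $p\le X-p\le X$.

Suppose $w$ is the merger of $u$ and $v$, with
\[
a=X(u)>b=X(v),\qquad s=a-b .
\]
Call $w$ the \emph{child}, $u$ its \emph{upper parent} and $v$ its \emph{lower parent}. We write $u(w),v(w),a(w),b(w),s(w)$ when necessary. The merge, and its child, are \emph{cancelling} if the smaller gaps of $u$ and $v$ lie on opposite sides, and \emph{carrying} otherwise.

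After reflecting both tuples if need be, $u=(0,p(u),a)$. In decreasing order, $v$ is $(b,b-p(v),0)$ in the first case and $(b,p(v),0)$ in the second. Hence, up to reflection,
\begin{equation}\label{eqn:merge}
w=(0,q,s),\qquad
q=\begin{cases}p(u)-p(v)&\text{if $w$ is cancelling,}\\
p(u)+p(v)-b&\text{if $w$ is carrying.}\end{cases}
\end{equation}
In both cases
\begin{equation}\label{eqn:psX}
p(w)\le s\le X(w),
\end{equation}
and for cancelling $w$, since $-b/2\le q\le a/2$,
\begin{equation}\label{eqn:cancel}
|p(u)-p(v)|\le X(w)\le s+|p(u)-p(v)|,\qquad X(w)\le a-b/2 .
\end{equation}

\subsection{The initial pool}

As in \cite{Lueker,Yakir}, we pass to exponential spacings. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process. The ratios $\Gamma_i/\Gamma_{n+1}$, $i\le n$, are uniform order statistics, LDM commutes with scaling, and whp $\Gamma_{n+1}\ge1$. So it suffices to prove the upper bound for the input $\Gamma_1,\dots,\Gamma_n$.

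Choose $m\in[n^{1/3},n^{1/3}+3)$ with $n-m$ divisible by $3$. Whp the first $n$ spacings are at most $\log^2n$, and $m/2\le\Gamma_m\le2m$. Then LDM begins by forming $(0,\Gamma_{n-1},\Gamma_n)$, next forms $(\Gamma_{n-2},\Gamma_{n-1},\Gamma_n)$, and continues in this way until the largest $n-m$ items are grouped in consecutive triples.

So we may study LDM started from the \emph{initial pool} made of these triples and the $m$ remaining singletons. The gaps of the triples are independent standard exponential variables. Hence whp
\begin{itemize}
\item all initial spreads are at most $3n^{1/3}$;
\item at least $cn$ initial triples have spread in $[1,2)$;
\item at least $n^{0.9}$ have spread in $[\eta,2\eta)$, where $\eta$ is the power of $2$ in $[n^{-0.01},2n^{-0.01})$.
\end{itemize}

Condition on $\Gamma_1,\dots,\Gamma_m$ and on $\Gamma_{m+3},\Gamma_{m+6},\dots,\Gamma_n$. The pairs of gaps of the initial triples are then independent, each uniform on a triangle $\{g,g'>0,\ g+g'<h\}$. Thus the vector $x$ of all these gaps is uniform on a convex polytope $\Pi$. The probability estimates below are uniform in the conditioning.

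Number the steps from the initial pool by $t=1,2,\dots$. Step $t$ merges $u_t$ and $v_t$, with spreads $a_t>b_t$, into $w_t$. When only one tuple is left, let $a_t$ be its spread and put $b_t=0$. Both $a_t$ and $b_t$ are non-increasing. Define
\[
T(y):=\min\{t:b_t<y\}.
\]
At step $T(y)$ the pool has at most one tuple with spread at least $y$. The whole run involves at most $2n$ tuples.

\subsection{Fair coins}

Call a tuple \emph{pure} if it is built from initial triples only. Fewer than $m$ steps merge two tuples neither of which is pure.

Let $\mathcal F_t$ be generated by the values $(X,p)$ of the initial tuples and the types of the first $t$ merges. By \eqref{eqn:merge}, $\mathcal F_t$ determines $(X,p)$ for every tuple created so far, and hence the pair to be merged next. A rule for selecting steps is \emph{predictable} if $\mathcal F_{t-1}$ determines whether step $t$ is selected.

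\begin{lemma}\label{lem:coin}
If $u_t$ or $v_t$ is pure, then given $\mathcal F_{t-1}$, step $t$ is cancelling with probability $1/2$. Consequently, for each predictable rule, the following holds with probability at least $1-ne^{-\log^2n}$. For every $j$, at least $j/3-\log^2n-m$ of the first $j$ selected steps are cancelling, if there are $j$ such steps. The term $m$ may be omitted if every selected step involves a pure tuple.
\end{lemma}

\begin{proof}
Take the first of $u_t,v_t$ which is pure, and reflect all the initial triples from which it is built. This reflects the tuple and all its ancestors. It changes no value of $(X,p)$ before step $t$ and no earlier type. So it is a measure preserving involution of $\Pi$ which fixes the data generating $\mathcal F_{t-1}$ and switches the type of step $t$. The rest is Hoeffding's inequality, applied to the selected steps involving a pure tuple.
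\end{proof}

The lemma will be used for $n^{O(1)}$ rules, so whp its conclusion holds for all of them.

\subsection{Wide steps}

Put
\[
\gamma=1/200,\qquad\delta=10^{-4}.
\]
A constant $\kappa\in(0,\delta/10]$ will be fixed in Section \ref{sec:regular}. Let
\begin{equation}\label{eqn:tau}
\tau:=\min\{t: a_t<e^{-\kappa\log^2n}\ \text{ or }\ b_t<n^{\gamma-1}a_t\},\qquad A:=a_\tau .
\end{equation}
The final spread is at most $A$, so the aim is to bound $A$. We use the following terms:
\begin{itemize}
\item a step $t$ is \emph{early} if $t<\tau$, and a tuple is \emph{early} if it is initial or is created at an early step;
\item a step is \emph{wide} if $s>n^{-1/2}a$;
\item a tuple is \emph{clean} if it is pure and no wide step was used in building it.
\end{itemize}

\begin{lemma}\label{lem:wide}
Whp at most $n^{1-\gamma}\log^3n$ early steps are wide, and at most $n^{1-\gamma}\log^6n$ early tuples are not clean.
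\end{lemma}

\begin{proof}
By \eqref{eqn:cancel}, a cancelling step satisfies
\begin{equation}\label{eqn:drop}
a_{t+1}\le\max(b_t,\ a_t-b_t/2).
\end{equation}
If the step is also early and wide, then $a_{t+1}\le(1-n^{\gamma-1}/2)a_t$. Over the early steps $\log a_t$ varies by less than $\log^2n$, so there are at most $Cn^{1-\gamma}\log^2n$ such steps. Lemma \ref{lem:coin} gives the first assertion.

Every tuple which is not clean is reached from a singleton, or from the child of a wide step, by a chain of merges none of which is wide. After a cancelling merge in such a chain, the upper spread of the next merge is smaller by a factor of at least $3/2$. So a chain contains at most $C\log^2n$ early cancelling merges. Hence at most $Cn^{1-\gamma}\log^5n$ early cancelling steps have a child which is not clean. Whether the child will be clean is predictable, so Lemma \ref{lem:coin} applies again.
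\end{proof}

\section{Perturbations which preserve the history}\label{sec:perturb}

\subsection{Two directions for each tuple}

The \emph{history} $H_t$ records which gap of each initial triple is smaller and, for each step up to $t$:
\begin{itemize}
\item the ordered pair $(u,v)$, and whether the step is wide;
\item which of $p(u),p(v)$ is larger, the order of the three sums in the child, and which gap of the child is smaller.
\end{itemize}
By induction, up to null sets, the level sets of $H_t$ are open convex polytopes in $\Pi$, called \emph{cells}. On each cell, $X$ and $p$ are affine functions of $x$ for every tuple created so far.

Let $t(w)$ be the step at which $w$ is created, with $t(w)=0$ for initial tuples. For a merged tuple $w$, let $w^*$ be the parent with the larger value of $p$. Put
\[
r(w):=\min\{X(w),\ a(w)-X(w)\},
\]
with $r(w):=X(w)$ if $w$ is initial. If $w$ is clean and merged, then $b(w)\ge s(w)$, and monotonicity of $a_t$ gives
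\begin{equation}\label{eqn:rs}
r(v(w))\ge s(w).
\end{equation}

\begin{lemma}\label{lem:directions}
For each clean tuple $w$ there are vectors $e_w$ and $f_w$, determined by $H_{t(w)}$ and supported on the gaps of the initial triples in $w$, with the following properties.
\begin{itemize}
\item[(I)] The derivative of $(X(w),p(w))$ is $(1,0)$ along $e_w$ and $(0,1)$ along $f_w$.
\item[(II)] Along both vectors, the upper spread of every merge used in building $w$ is constant.
\item[(III)] If $w$ is merged, each vector has the form $\alpha e_{v(w)}+\beta f_{w^*}$ with $\alpha,\beta\in\{0,\pm1\}$. Give $e_w$ the weight $r(w)$ and $f_w$ the weight $p(w)$. If $\alpha\ne0$ the weight is at most $2s(w)$, and if $\beta\ne0$ it is at most $2p(w^*)$. For $e_w$, $\alpha=0$ unless $s(w)>p(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
For an initial triple, (I) defines the vectors. Otherwise use \eqref{eqn:merge}. Put $d=|q|$ if $w$ is cancelling and $d=s-q$ if it is carrying; in the latter case $q\le s/2$. Then $s$ and $d$ are two of the three distances in $w$.

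The vector $e_v$ changes $s$ at rate $-1$ and fixes $d$. The vector $f_{w^*}$ changes $d$ at rate $\pm1$ and fixes $s$. Both fix $a$. Now (I) asks that $e_w$ change the distances $X$ and $X-p$ at unit rate and fix $p$, and that $f_w$ change $p$ and $X-p$ at unit rate and fix $X$. This determines $\alpha,\beta\in\{0,\pm1\}$, with $\alpha\ne0$ exactly when $s$ changes and $\beta\ne0$ exactly when $d$ changes. Property (II) follows by induction.

Every distance that changes is at least half the weight. This gives the assertions about $\alpha$. It also gives the assertion about $\beta$ for cancelling $w$, where $d\le p(w^*)$. If $w$ is carrying and $q<0$, then $d=X(w)$, which is changed only by $e_w$, and
\[
r(w)\le a-X(w)=p(u)+p(v).
\]
If $w$ is carrying and $q>0$, then both weights are at most $X(w)=s\le b<p(u)+p(v)$.
\end{proof}

\subsection{A fractional moment estimate}

For a vector $h$, let $\sigma_t(h)$ be the largest $\sigma$ such that $x+\theta h$ lies in the same cell of $H_t$ as $x$ for all $|\theta|<\sigma$. By convexity, $1/\sigma_t$ is subadditive. For clean $w$ define
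\begin{align*}
R_X(w)&:=1+\frac{r(w)}{\sigma_{t(w)}(e_w)},&
R_p(w)&:=1+\frac{p(w)}{\sigma_{t(w)}(f_w)},\\
R_s(w)&:=1+\frac{s(w)}{\sigma_{t(w)}(e_{v(w)})},&
R_p^+(w)&:=1+\frac{p(w)}{\sigma_{t'}(f_w)} .
\end{align*}
Here $R_s$ is defined only for merged tuples, and $t'$ is the step at which $w$ is itself merged. If there is no such step, put $R_p^+(w)=0$. By Lemma \ref{lem:directions}(III),
\begin{equation}\label{eqn:recursion}
\begin{split}
R_p(w)&\le2R_p^+(w^*)+2R_s(w),\\
R_X(w)&\le2R_p^+(w^*)+2R_s(w)\,1(s(w)>p(w)).
\end{split}
\end{equation}

Form a directed graph with vertices $(w,X)$ and $(w,p)$ for every clean $w$, and $(w,s)$ for every clean merged $w$. For merged $w$ draw edges
\begin{itemize}
\item from $(w,p)$ to $(w^*,p)$ and to $(w,s)$;
\item from $(w,X)$ to $(w^*,p)$, and also to $(w,s)$ if $s(w)>p(w)$;
\item from $(w,s)$ to $(v(w),X)$, and also to $(u(w),s)$ if $u(w)$ is carrying.
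\end{itemize}
The \emph{height} of a vertex is the length of the longest path starting there.

\begin{proposition}\label{prop:moment}
Let $S_j$ be the expected sum of $R_\bullet(w)^{1/2}$ over all vertices $(w,\bullet)$ of height at most $j$. Let $S_j^+$ be the expected sum of $R_p^+(w)^{1/2}$ over all $(w,p)$ of height at most $j$. There is an absolute constant $K$ such that
\[
S_j+S_j^+\le K^{j+1}n\qquad(j\ge0).
\]
\end{proposition}

\begin{proof}
Let $\varphi$ be a positive affine function of slope $\pm1$ on a bounded interval $J$. Let $\Delta$ denote either the distance to the nearer end of $J$ or the distance to one specified end. Since $\sup_J\varphi\ge|J|$, in either case
\begin{equation}\label{eqn:interval}
c\,\big(|J|\sup_J\varphi\big)^{1/2}\le\int_J(1+\varphi/\Delta)^{1/2}\le C\,\big(|J|\sup_J\varphi\big)^{1/2}.
\end{equation}
The outer expressions increase with $J$. So if $J$ is cut into boundedly many intervals, and $\Delta$ is replaced by the distance to the nearest end or cut, the integral grows by at most a constant factor. We apply this on chords of polytopes, and then use Fubini's theorem.

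\emph{The variable $R_p^+$.} Let $J$ be a chord of a cell of $H_{t(w)}$ in direction $f_w$. Along $J$, the spread $X(w)$ and all other tuples in the pool are constant. So the run is unchanged until $w$ is merged, and this happens at the same step and with the same partner. The rest of the record of that step cuts $J$ into boundedly many intervals. The height of $(w,p)$ is constant on the cell. Taking $\varphi=p(w)$ gives
\begin{equation}\label{eqn:plus}
S_j^+\le CS_j .
\end{equation}

\emph{The variable $R_s$.} Fix $H_{t-1}$ and the pair $(u,v)$ at step $t$, with both tuples clean and the step not wide. These conditions define a convex polytope, on which the height of $(w_t,s)$ is constant. Let $J$ be a chord of this polytope in direction $e_v$, and let $\Delta$ be the distance to the end where $b=X(v)$ is largest. The rest of the record of step $t$ cuts $J$ into boundedly many intervals, so
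\begin{equation}\label{eqn:Rs}
\int_JR_s(w_t)^{1/2}\le C\int_J(1+s/\Delta)^{1/2}.
\end{equation}
While $x$ stays in its cell of $H_{t(v)}$, the tuple $v$ is the only one in the pool that moves. So as $b$ increases, the chord ends for one of three reasons.
\begin{itemize}
\item The point $x$ leaves its cell of $H_{t(v)}$. Then $s/\Delta\le R_X(v)$ by \eqref{eqn:rs}.
\item The spread $b$ reaches $a$. Then $s/\Delta=1$.
\item We have $t(v)<t-1$, and $b$ reaches $b_{t-1}<a$. Then $u=w_{t-1}$, and $u$ is carrying by \eqref{eqn:cancel}. Here $\Delta=b_{t-1}-b$ and $s-\Delta=a-b_{t-1}\le s(u)$. Also $\sigma_{t-1}(e_{v(u)})\le\Delta$, because lowering $b_{t-1}$ past $b$ changes the pair at step $t-1$. Hence $s/\Delta\le R_s(u)$.
\end{itemize}
In every case
\begin{equation}\label{eqn:ends}
1+s/\Delta\le2R_X(v)+R_s(u)\,1(u\text{ is carrying}).
\end{equation}

Each tuple has at most one child. So \eqref{eqn:recursion} and \eqref{eqn:plus}--\eqref{eqn:ends} give $S_j\le S_0+CS_{j-1}$.

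The vertices of height $0$ belong to initial triples. For such a triple, $(X,p)$ is uniform on $\{0<2p<X<h\}$, and
\[
\sigma_0(e_w)=\min(h-X,\ X-2p),\qquad\sigma_0(f_w)=\min(p,\ X/2-p).
\]
So $R_X^{1/2}$ and $R_p^{1/2}$ have finite means which do not depend on $h$. Thus $S_0\le Cn$, and the result follows.
\end{proof}

\subsection{Most heights are small}\label{sec:regular}

Put $L:=\lceil25\kappa\log n\rceil$, and fix $\kappa\in(0,\delta/10]$ so small that $K^{8L+1}\le n^{\delta/20}$ for large $n$. Call $w$ \emph{regular} if it is clean and both $(w,X)$ and $(w,p)$ have height at most $8L$. This property is determined by $H_{t(w)}$, and also by $\mathcal F_{t(w)}$. By Proposition \ref{prop:moment} and Markov's inequality, whp
\begin{equation}\label{eqn:sum}
\sum_{w\ \mathrm{regular}}\left(R_X(w)^{1/2}+R_p^+(w)^{1/2}\right)\le n^{1+\delta/10}.
\end{equation}

\begin{lemma}\label{lem:height}
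Whp at most $n^{1-\kappa/2}$ early clean tuples are not regular.
\end{lemma}

\begin{proof}
Let $y_0$ be such a tuple. A path has at most two vertices belonging to any one tuple. So there is a path passing through tuples $y_0,y_1,\dots,y_{4L}$, each a parent of the one before. The numbers $a(y_i)$ increase with $i$.

Suppose $j\le4L-2$ and $y_j$ is cancelling. If either $s(y_j)>p(y_j)$ or $y_{j+1}=y_j^*$, then
\begin{equation}\label{eqn:jump}
X(y_j)\le2n^{-1/2}a(y_{j+1}).
\end{equation}
Indeed, in the first case $X(y_j)\le2s(y_j)$. In the second, \eqref{eqn:cancel} and \eqref{eqn:psX} give $X(y_j)\le s(y_j)+s(y_{j+1})$. None of these merges is wide.

Now let $i\in\{1,5,\dots,4L-3\}$, and suppose $y_i$ and $y_{i+1}$ are both cancelling. If $y_{i+1}\ne y_i^*$, the path enters $y_{i+1}$ at $(y_{i+1},X)$. Its next edge then shows that one of the two conditions above holds for $j=i+1$. So \eqref{eqn:jump} holds for $j=i$ or for $j=i+1$, and
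\[
a(y_{i-1})\le a(y_{j-1})\le2X(y_j)\le4n^{-1/2}a(y_{i+2}).
\]
If this happened for at least $L/8$ of the $L$ values of $i$, we would have
\[
a(y_{4L-1})\ge n^{L/24}a(y_0)\ge n^{L/24}e^{-\kappa\log^2n}>3n^{1/3},
\]
which is impossible.

So, of the $L$ specified pairs of merges on the line of descent from $y_{4L}$, fewer than $L/8$ consist of two cancelling merges. From any given tuple the line of descent is unique, and its steps are selected predictably. By Lemma \ref{lem:coin} and Hoeffding's inequality for the binomial$(L,1/4)$ law, a given tuple starts such a pure line with probability at most $e^{-L/32}$. As $y_{4L}$ determines $y_0$, the expected number of tuples ending such lines is at most $2n^{1-25\kappa/32}$. Markov's inequality finishes the proof.
\end{proof}

\section{Pairing within a window}\label{sec:pairing}

\subsection{Free tuples}

Let $\xi$ be uniform on $[2,4]$ and independent of the input; we include it in $\mathcal F_0$. For $j\in\mathbb Z$ put
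\[
Y_j:=\xi n^{-j/4},\qquad B_j:=[Y_{j+1},Y_j).
\]
Cut each \emph{band} $B_j$ into $W:=\lceil n^\delta\rceil$ \emph{windows} of equal logarithmic length. So a window $I$ has length comparable to $(\sup I)(\log n)/W$. For a set $V$ of levels, let $M(V)$ be the number of tuples in the whole run with spread in $V$. All levels considered from now on lie in $[e^{-\log^2n},n]$.

Call an early tuple \emph{exceptional} if it is not regular, or has $R_X>n^{\delta/2}$, or has spread within a factor $1+3n^{-\delta/4}$ of some $Y_j$. The last event has probability $O(n^{-\delta/4})$ for each tuple. So by Lemmas \ref{lem:wide} and \ref{lem:height} and \eqref{eqn:sum}, whp
\begin{equation}\label{eqn:exceptional}
\text{at most $2n^{1-\kappa/2}$ tuples are exceptional.}
\end{equation}

An early tuple is \emph{free} if it is not exceptional and $r(w)\ge n^{-\delta/4}X(w)$. Every early tuple which is initial or cancelling is either exceptional or free, by \eqref{eqn:cancel}.

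An early tuple which is neither exceptional nor free has $a(w)<(1+n^{-\delta/4})X(w)$, so both its parents lie in its own band. Thus $B_j$ contains at most $M(B_j)/2$ such tuples. All tuples with spread above $A$ are early. Hence
\begin{equation}\label{eqn:third}
\begin{gathered}
\text{if $Y_{j+1}>A$ and $M(B_j)\ge n^{1-\kappa/4}$,}\\
\text{then $B_j$ contains at least $M(B_j)/3$ free tuples.}
\end{gathered}
\end{equation}

\subsection{Conditional uniformity}

Fix $\xi$ and a window $I$, and put $T:=T(\sup I)$. Let $\mathcal W$ be the set of regular tuples in the pool at step $T$, other than $w_{T-1}$. Call $w\in\mathcal W$ \emph{movable} if $X(w)\in I$ and $X(w)$ takes every value in $I$ on the chord through $x$, in direction $e_w$, of the cell of $H_{t(w)}$.

A free tuple with spread in $I$ has $\sigma_{t(w)}(e_w)\ge n^{-3\delta/4}X(w)>|I|$. Unless it is initial, it also has
\[
b(w)\ge(1-n^{-1/2})(1+n^{-\delta/4})X(w)>\sup I .
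\]
So it is in the pool at step $T$. Therefore \emph{all but at most one of the free tuples in $I$ are movable}.

\begin{lemma}\label{lem:uniform}
Condition on $T$, on $H_{T-1}$, on the set of movable tuples and their values of $p$, and on all other tuples in the pool at step $T$. Then the spreads of the movable tuples are independent and uniform on $I$.
\end{lemma}

\begin{proof}
Consider the inputs $x+\sum_{w\in\mathcal W}\theta_we_w$. We claim that the set of $(\theta_w)$ for which $H_{T-1}$ is unchanged is a product of intervals.

Each tuple in the pool at step $T$ is the root of a tree of merges. The affine functions belonging to the tree of $w$ depend on $\theta_w$ alone, and $a_1,\dots,a_{T-1}$ are constant by Lemma \ref{lem:directions}(II). The only defining inequalities which may involve two trees are those saying that $b_t$ exceeds the spreads of the tuples passed over at step $t$. Given $a_t>b_t$ for all $t<T$, these are equivalent to
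\begin{align}
b_t&>X(y)&&\text{for }t\le T-2,\ y\in\{u_{t+1},v_{t+1}\}\setminus\{w_t\},\label{eqn:next}\\
b_{T-1}&>X(y)&&\text{for all $y\ne w_{T-1}$ in the pool at step $T$}.\label{eqn:last}
\end{align}
Indeed, \eqref{eqn:next} makes $b_t$ decreasing, and a tuple passed over at step $t$ appears in one of these inequalities with an index at least $t$.

If $w_t$ is merged at step $t+1$, then both sides of \eqref{eqn:next} belong to one tree. If not, \eqref{eqn:next} reduces to $b_t>a_{t+1}$, whose right side is constant. In \eqref{eqn:last} the left side is constant, because $w_{T-1}\notin\mathcal W$. This proves the claim.

Since $b_{T-1}\ge\sup I$ when $T>1$, a tuple of $\mathcal W$ with spread in $I$ is movable exactly when its interval in this product allows every spread in $I$. So the movable tuples can be placed anywhere in $I$, simultaneously, without changing any of the conditioning data. The vectors $e_w$ are constant on the cell and $x$ is uniform, so the result follows from Fubini's theorem.
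\end{proof}

\subsection{Merges of a prescribed kind}

Fix a list of $n^{O(1)}$ intervals $J$, depending only on $\xi$ and containing all those used in Section \ref{sec:upper}. Call a window $I$ with midpoint $y$ \emph{blocked} if $a_{T(y)}>1.1\sup I$.

\begin{lemma}\label{lem:window}
Whp the following hold for every window $I$, every listed $J$, and every multiple $Q\le n^2$ of $4$.
\begin{itemize}
\item[(I)] If $I$ has at least $n^{0.1}$ movable tuples, then at least a quarter of them lie in its upper half.
\item[(II)] Let $F$ be the number of movable tuples with $p\in J$. Suppose $I$ is not blocked, $Q\ge10M(I)$ and $F^3/Q^2\ge n^{0.1}$. Then at least $cF^3/Q^2$ cancelling steps merge two regular tuples, both with $X\in I$ and $p\in J$, and have $|I|/(5Q)\le s\le|I|/Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition as in Lemma \ref{lem:uniform}. All failure probabilities below are smaller than every power of $1/n$, so a union bound applies. Part (I) is a binomial estimate. For (II), we may assume that there are at most $Q/10$ movable tuples. By another binomial estimate, at least $F/8$ of those with $p\in J$ lie in the lowest quarter of $I$.

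Cut $I$ into $Q$ equal \emph{slots}, and reveal the movable tuples one slot at a time, from the top. What has been revealed above a slot with upper end $y$ determines the run until step $T(y)$. Call the slot \emph{vacant} if at that step it contains no tuple of the pool other than movable ones. At most $M(I)$ slots are not vacant. So at least $Q/10$ slots in the third quarter from the top are vacant.

Call such a vacant slot \emph{successful} if it contains exactly three movable tuples, all with $p\in J$, lying in the first, third and last fifths of the slot. The unrevealed spreads are independent and uniform over the remaining slots, which number between $Q/4$ and $Q/2$. So while at least $F/8$ tuples with $p\in J$ remain unrevealed, the conditional probability of success is at least $c(F/Q)^3$. By comparison with a binomial variable, at least $cF^3/Q^2$ slots are successful.

Consider step $T(y)$ for a successful slot. If no tuple lies above the slot, this step merges the top two of the three. Otherwise it merges the single tuple above the slot with the top one. If that merge is cancelling, then by \eqref{eqn:cancel} its child has spread at most $1.1\sup I-\frac12\inf I<\inf I$. The next step then merges the other two.

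Apply Lemma \ref{lem:coin} first to the steps $T(y)$ at which one tuple lies above a slot of the third quarter, and the slot contains exactly three tuples, all regular with $p\in J$, in the stated fifths. This shows that at least $cF^3/Q^2$ steps merge a pair of the kind described in (II). Then apply it to the steps which merge such a pair. Both rules are predictable, and every selected step involves a pure tuple.
\end{proof}

\begin{proposition}\label{prop:pairing}
Whp the following holds. Let $V$ be a union of at most $W$ consecutive windows, with $\inf V>b_\tau$. Suppose $N\ge n^{1-\kappa/4}$ free tuples have $X\in V$ and have $p$ in a union of $\ell\le2n^{0.01}$ listed intervals. Then at least
\[
\frac{cN^3}{\ell^5M(V)^2}
\]
early cancelling steps merge two regular tuples with $X\in V$ and with $p$ in the same one of these intervals, and have
\begin{equation}\label{eqn:srange}
\frac{\inf V}{\ell\,n^{1+2\delta}}\le s\le\frac{\sup V}{\ell\,n^{1-\kappa}} .
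\end{equation}
\end{proposition}

\begin{proof}
Every step with $b_t\in V$ is early. Write $M=M(V)$, let $N_I$ be the number of the given tuples in the window $I$, and put $M_I':=M(I)+M/W$. Then $\sum_IM_I'\le2M$.

Discard the windows with $N_I<M_I'N/(4M)$. This loses at most $N/2$ tuples, and each remaining window has $N_I\ge N/(4W)\ge n^{0.99}$.

In a blocked window, every movable tuple in the upper half is the lower parent in a wide step. So by Lemma \ref{lem:window}(I) and Lemma \ref{lem:wide}, discarding the blocked windows loses only $o(N)$ more tuples.

In each remaining window, choose $J$ with $F\ge(N_I-1)/\ell$, and put $Q:=4\lceil3\ell M_I'\rceil$. Then
\[
F^3/Q^2\ge cN_IN^2/(\ell^5M^2)\ge n^{0.1}.
\]
Apply Lemma \ref{lem:window}(II) and sum over $I$. The bounds \eqref{eqn:srange} follow from $\ell N/W\le Q\le C\ell n$ and the length of a window.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

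Assume all the events shown above to hold whp. The rest of the argument is deterministic. Put $\eps:=4^{-18}\kappa$. Suppose, for a contradiction, that
\begin{equation}\label{eqn:contra}
A>e^{-c_0\log^2n},
\end{equation}
where $c_0\in(0,\kappa)$ is a small constant to be chosen. By \eqref{eqn:tau},
\begin{equation}\label{eqn:stall}
b_\tau<n^{\gamma-1}A .
\end{equation}

\subsection{Descent through the bands}

The first lemma shows that gaining a power of $n$ in spread costs only a constant factor in the number of tuples.

\begin{lemma}\label{lem:descent}
If $Y_{j+1}>A$ and $M(B_j)\ge n^{1-\eps}$, then $M(B_{j+i})\ge cM(B_j)$ for some $1\le i\le7$.
\end{lemma}

\begin{proof}
It suffices to find $cM(B_j)$ tuples with spread in $[Y_{j+8},Y_{j+1})$. Use \eqref{eqn:third}, and apply Proposition \ref{prop:pairing} with $V=B_j$, $\ell=1$ and $J=[0,\infty)$. This gives $cM(B_j)$ early cancelling children with
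\[
Y_{j+8}=Y_jn^{-2}\le s\le Y_jn^{-1/2}.
\]
By \eqref{eqn:psX} their spreads lie in $[Y_{j+8},Y_j)$. If half of them lie below $Y_{j+1}$, we are done.

Otherwise, by \eqref{eqn:exceptional} and \eqref{eqn:psX}, $B_j$ contains $cM(B_j)$ free tuples with $p\le Y_jn^{-1/2}$. Apply the proposition again, with $J=[0,Y_jn^{-1/2}]$. By \eqref{eqn:psX} and \eqref{eqn:cancel}, the resulting $cM(B_j)$ children satisfy $Y_{j+8}\le X\le2Y_jn^{-1/2}<Y_{j+1}$.
\end{proof}

\subsection{Layers and their tails}

Let $y$ and $z$ be powers of $2$. A \emph{layer} with parameters $(y,z)$ is a non-empty set of free tuples with
\[
X\in[y,2y),\qquad\max(p,\ y/n)\in[z,2z).
\]
Then $y/(2n)<z\le y$. The layer is \emph{large} if it has at least $n^{1-\kappa/16}$ members. It \emph{has a tail} if, for some power of $2$
\begin{equation}\label{eqn:tail}
\eta\in[yn^{-0.2},\ yn^{-0.009}],
\end{equation}
at least $n^{0.9}$ early tuples have spread in $[\eta,2\eta)$.

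\begin{lemma}\label{lem:layer}
Suppose a large layer has $N$ members and parameters $(y,z)$, with $y>A/4$. Then there is a layer with a tail, with at least $N^3/(n^2\log^3n)$ members, whose parameters $(y',z')$ satisfy
\begin{equation}\label{eqn:layer}
zn^{-4\delta}\le y'\le zn^{\delta},\qquad z'\le yn^{\delta-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be the union of the windows meeting $[y,2y)$. Then $V\subset[y/2,4y]$, and $\inf V>b_\tau$ by \eqref{eqn:stall}. The values of $p$ in the layer lie in $[z,2z)$ if $z>y/n$, and in $[0,2z)$ otherwise. Cut the relevant interval into $\ell$ equal parts, where $\ell=1$ or $\ell=\lceil n^{0.01}\rceil$.

Proposition \ref{prop:pairing} gives $cN^3/(\ell^5n^2)$ early cancelling children. We claim that at least half of them satisfy
\begin{equation}\label{eqn:twosided}
\theta z\le X\le zn^\delta/\ell,\qquad\text{where }\theta:=\ell^{-10}n^{-3\delta}.
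\end{equation}
The upper bound holds for all of them, by \eqref{eqn:cancel} and \eqref{eqn:srange}. If $z\le y/n$, so does the lower bound, since $X\ge s$.

If $z>y/n$, a child with $X<\theta z$ has $|p(u)-p(v)|<\theta p(u)$. The sign of $p(u)-p(v)$ is part of the history, so $R_p^+(u)\ge1/\theta$. By \eqref{eqn:sum}, the number of such children is at most
\[
\theta^{1/2}n^{1+\delta/10}\le\ell^{-5}n^{1-\delta}=o\big(N^3/(\ell^5n^2)\big).
\]
This proves the claim.

Take $\ell=1$. By \eqref{eqn:exceptional}, almost all the children satisfying \eqref{eqn:twosided} are free, and they have $p\le s\le yn^{\delta-1}$. They fall into $O(\log^2n)$ layers. The largest of these has the required size and satisfies \eqref{eqn:layer}.

Now take $\ell=\lceil n^{0.01}\rceil$. At least $n^{0.94}$ children satisfy \eqref{eqn:twosided}, so some dyadic interval $[\eta,2\eta)$ contains the spreads of $n^{0.9}$ of them. By \eqref{eqn:twosided} and \eqref{eqn:layer}, $\eta$ satisfies \eqref{eqn:tail} with $y'$ in place of $y$.
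\end{proof}

\subsection{Absorption}

A tuple lying far above the others loses spread as it absorbs them.

\begin{lemma}\label{lem:absorb}
Let $y$ be a power of $2$ with $b_\tau<y\le A/4$. If $N\ge n^{0.9}$ early tuples have spread in $[y,2y)$, then $T(2y)<\tau$ and
\[
a_{T(2y)}\ge Ny/8 .
\]
In particular, no large layer has $b_\tau<y\le A/4$.
\end{lemma}

\begin{proof}
At step $\tau$ the only tuple with spread at least $y$ has spread $A\ge4y$. So each of the $N$ tuples was the lower parent in an early step with $y\le b_t<2y$ and $a_t\ge4y$. These two inequalities define a predictable rule, so by Lemma \ref{lem:coin} at least $N/4$ steps satisfying them are cancelling. By \eqref{eqn:drop}, each of those lowers $a_t$ by at least $y/2$, and none comes before $T(2y)$. This gives the bound.

Since step $T(2y)$ is early, we also have $a_{T(2y)}\le2yn^{1-\gamma}$. So $N\le16n^{1-\gamma}$, which excludes a large layer.
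\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first find a layer with a tail, with at least $n^{1-8\eps}$ members, whose parameters $(y_1,z_1)$ satisfy
\begin{equation}\label{eqn:start}
b_\tau<y_1\le n^5A .
\end{equation}

If $A\ge n^{-3}$, take the largest layer formed by the free initial triples with spread in $[1,2)$. It has a tail by the properties of the initial pool. Also $b_\tau<1$, by \eqref{eqn:stall} and $A\le3n^{1/3}$.

If $A<n^{-3}$, start from $M(B_0)\ge cn$ and apply Lemma \ref{lem:descent} repeatedly. Each index $j$ so reached has $M(B_j)\ge c_1^{j+1}n$, for an absolute constant $c_1\in(0,1)$. As long as $Y_{j+1}\ge n^2A$, assumption \eqref{eqn:contra} gives $j\le4c_0\log n$. Choose $c_0$ so that
\[
4c_0\log(1/c_1)<\eps .
\]
Then $M(B_j)\ge n^{1-\eps}$, so the lemma continues to apply. In this way we reach an index with
\[
M(B_j)\ge n^{1-\eps},\qquad Y_{j+1}\ge n^2A>Y_{j+8}.
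\]
By \eqref{eqn:third}, $B_j$ contains a layer with at least $n^{1-2\eps}$ members and with $n^2A/2\le y\le n^4A$. One application of Lemma \ref{lem:layer} gives the required layer.

By Lemma \ref{lem:absorb} and \eqref{eqn:start}, $y_1>A/4$. Apply Lemma \ref{lem:layer} repeatedly, for as long as $y_i>A/4$. This gives layers with tails and with parameters $(y_i,z_i)$. The $i$th has at least $n^{1-2\cdot4^i\eps}$ members, so it is large for $i\le15$. By \eqref{eqn:layer},
\[
y_{i+1}\ge y_in^{-1-5\delta},\qquad y_{i+2}\le y_in^{-1+2\delta}.
\]
The second inequality and \eqref{eqn:start} show that $y_i>A/4\ge y_{i+1}$ for some $i\le12$. Lemma \ref{lem:absorb} then forces $y_{i+1}\le b_\tau$. So by the first inequality and \eqref{eqn:stall},
\[
A/4<y_i\le n^{\gamma+5\delta}A=n^{0.0055}A .
\]

It follows from \eqref{eqn:tail} and \eqref{eqn:stall} that the tail of the $i$th layer lies at a level $\eta$ with $b_\tau<\eta\le A/4$. By Lemma \ref{lem:absorb}, step $T(2\eta)$ is early and
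\[
a_{T(2\eta)}\ge n^{0.9}\eta/8\ge n^{1/2}y_i .
\]
At that step the pool has only one tuple with spread at least $2\eta$. Since $2\eta<y_i$, every member of the $i$th layer has already been merged, at a step with upper spread at least $n^{1/2}y_i$. This gives at least $n^{1-\kappa/16}$ early wide steps, contrary to Lemma \ref{lem:wide}.

So \eqref{eqn:contra} is false. Whp the final spread is at most $A\le e^{-c_0\log^2n}$, which is the upper bound in \eqref{eqn:main}. \qed

\section{Historical remarks}\label{sec:history}

\paragraph{Two parts}
Karmarkar and Karp \cite{KK} proposed both LDM and a simpler paired differencing method. Lueker \cite{Lueker} showed that the paired method achieves only order $1/n$. The early work is described in the book of Coffman and Lueker \cite{CL}. Starting from Yakir's description of the spacings, Boettcher and Mertens \cite{BM} predicted that $\E D_{n,2}=n^{-(1+o(1))\log n/(2\log2)}$. The optimal partition has exponentially small imbalance, by Karmarkar, Karp, Lueker and Odlyzko \cite{KKLO}. See Gamarnik and K{\i}z{\i}lda\u{g} \cite{GK} for evidence that efficient algorithms cannot come close to that optimum.

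\paragraph{More than two parts}
The multiway method supplies the first solution in Korf's complete search algorithm \cite{Korf}. Its worst case was studied by Michiels, Korst, Aarts and van Leeuwen \cite{MKAL}. The bound $n^{-c\log n}$ in \cite{KK} concerns a modified algorithm, in which randomization keeps the distribution of the intermediate numbers under control. Lemma \ref{lem:uniform} provides a local form of such control without modifying the algorithm.

\paragraph{Remaining cases}
Every merge makes two coordinates nearly equal, when the two spreads are close. For $k=3$, two tuples with such a coincidence cancel almost completely with probability $1/2$. For $k\ge4$ several coincidences have to accumulate, and Lemmas \ref{lem:directions} and \ref{lem:height} do not extend as they stand. We expect \eqref{eqn:main} to hold for every fixed $k$, with $c$ depending on $k$. For $k=3$, the exact constant in the exponent is not determined here. Nor is the order of $\E D_{n,3}$, since our uses of Markov's inequality leave a failure probability that is only polynomially small.

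\end{document}
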